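\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\thisname}{}
\newtheorem*{generic}{\thisname}
\newenvironment{namedthm}[1]{\renewcommand{\thisname}{#1}\begin{generic}}{\end{generic}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Chevalley's theorem for $\GL$-varieties via Dickson's lemma}
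\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, Eggermont, and Snowden proved that morphisms of $\GL$-varieties preserve $\GL$-constructible sets. We give a short, self-contained proof: we order the coordinates, and apply Dickson's lemma to those that depend algebraically on their predecessors. The same step yields Draisma's noetherianity theorem, and leads to the shift, unirationality, and decomposition theorems. No induction on polynomial representations is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many varieties of tensors, such as those of bounded border rank, are defined in the same way in every dimension. Bik, Draisma, Eggermont, and Snowden \cite{BDES} study such a family through a single infinite dimensional object, a $\GL$-variety. They show that these objects are assembled from very simple pieces, and deduce an analog of Chevalley's theorem on constructible sets.

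Their proof has several layers. It takes from Draisma \cite{Dr} both a noetherianity theorem and an embedding theorem, which moves an open part of a variety into a smaller representation. An induction over a well-ordering of polynomial representations then gives the shift theorem. A separate argument, based on growth of dimensions, describes dominant maps between the resulting local models. These results combine into the decomposition theorem, which implies Chevalley's theorem. The later treatment in arbitrary characteristic \cite{BDS} proves the shift theorem directly for morphisms. It too rests on the embedding theorem, induction on representations, and noetherianity.

In this paper we replace these layers by one statement about a prime ideal in a fixed polynomial ring, Theorem~\ref{thm:free}. Noetherianity and Chevalley's theorem each follow from it in a paragraph or two.

\subsection{$\GL$-varieties}

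Let $K$ be a field of characteristic~0, let $\bV$ have basis $e_1,e_2,\ldots$, and put $\GL=\bigcup_n \GL_n(K)$. The subquotients of direct sums of tensor powers of $\bV$ are the \defn{polynomial representations}. For such a representation $P$ of finite length, put $\bA(P)=\Spec(\Sym P)$. These are the spaces denoted $\bA^{\underline{\lambda}}$ in \cite{BDES}.

By a \defn{$\GL$-variety} we mean a locally closed $\GL$-stable subset of some $\bA(P)$, with its reduced scheme structure; in \cite{BDES} these are called quasi-affine. The closed ones are \defn{affine}. Morphisms are equivariant morphisms of $K$-schemes, and points are scheme-theoretic. Finite unions of locally closed $\GL$-stable subsets are called \defn{$\GL$-constructible}.

\subsection{Structural results}

Our principal goal is the following result \cite[Theorem~7.13]{BDES}.

\begin{namedthm}{Chevalley's theorem}[Theorem~\ref{thm:chev}]
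Every morphism of $\GL$-varieties takes $\GL$-constructible sets to $\GL$-constructible sets.
\end{namedthm}

The proof is complete at the end of \S\ref{s:chev}. It uses weight spaces and three classical facts: Hilbert's basis theorem; Dickson's lemma, that a subset of $\bN^k$ has finitely many minimal elements for the componentwise order; and the fact that the image of a dominant map of irreducible finite dimensional varieties contains a non-empty open set.

Although we no longer need them for this purpose, we also recover the structure theorems \cite[Theorems~5.1 and~7.8]{BDES}. Let $G(n)\subset\GL$ be the copy of $\GL$ that fixes $e_1,\ldots,e_n$ and preserves the span of the other $e_i$.

\begin{namedthm}{Shift theorem}[Corollary~\ref{cor:shift}]
On any non-empty affine $\GL$-variety $X$ there is, for some $n$, a non-zero $G(n)$-invariant function $h$ such that $X[1/h]\cong B\times\bA(W)$ as $G(n)$-varieties. Here $B$ is a finite dimensional affine variety and $W$ is a finite length polynomial representation of $G(n)$.
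\end{namedthm}

\begin{namedthm}{Decomposition theorem}[Theorem~\ref{thm:decomp}]
The source and target of a morphism of $\GL$-varieties can be partitioned into finitely many locally elementary pieces, between which the morphism is locally elementary.
\end{namedthm}

The unirationality and embedding theorems are obtained in \S\ref{ss:conseq}. We do not revisit the theory of types of \cite[\S 8]{BDES}.

\subsection{The method and its sources}

The coordinates on $\bA(P)$ fall into finitely many families, each indexed by increasing tuples of integers. We well-order them. On an irreducible affine $\GL$-variety, call a coordinate \defn{bound} if it is algebraic over the earlier ones, and \defn{free} otherwise. Elementary matrices turn an equation for a bound coordinate into a \emph{linear} equation for each coordinate with larger indices in the same family, and all these linear equations have the same leading coefficient. By Dickson's lemma, one denominator therefore suffices to eliminate all but finitely many bound coordinates. The free coordinates satisfy no relations at all. To treat a morphism, we list the coordinates of the target first.

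\begin{example}
Consider symmetric matrices of rank $\le r$, with entries ordered as $x_{11}<x_{12}<x_{22}<x_{13}<\cdots$. The two families are the diagonal and the off-diagonal entries. For $i\le j$, the entry $x_{ij}$ is bound exactly when $i>r$. The minimal bound entries are $x_{r+1,r+1}$ and $x_{r+1,r+2}$. Each is the last entry of a vanishing minor, in which its coefficient is the top left $r\times r$ minor. That minor is the denominator.
\end{example}

This way of reasoning comes from the differential algebra of Ritt and Kolchin \cite{Ko}, where the ordering is a ranking and the leading coefficient is a separant. Theorem~\ref{thm:free} is an analog of Tressl's structure theorem for differential algebras \cite{Tr}, and Kac \cite{Ka} proved a differential Chevalley theorem. Le\'on S\'anchez and Sierra \cite{LS} have carried the method over to Poisson ideals. For $\GL$-varieties, the idea of extracting from one equation others that are linear, with a partial derivative as coefficient, is Draisma's \cite[\S 2.9]{Dr}. What we add is a ranking compatible with the action of $\GL$, which lets the whole elimination take place at once. In \S\ref{s:shift} the passage to indecomposables is as in \cite[\S 6.1]{BDES}, and \S\ref{s:decomp} adapts the formal arguments of \cite[\S 7]{BDES}. No result of these works is assumed.

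\subsection{On the characteristic}

Up to the end of \S\ref{s:chev}, apart from $K$ being infinite, we use the hypothesis on $K$ only once: a non-constant polynomial has non-zero derivative. In \S\ref{s:charp} we avoid this step. We thereby reprove noetherianity \cite{Dr} and Chevalley's theorem \cite[Theorem~6.9]{BDS} over all infinite fields.

\subsection{Notation}

A ``variety'' is finite dimensional, with trivial group action. A ``$\GL$-subset'' or ``$\GL$-ideal'' is one that is $\GL$-stable. We write $[n]$ for $\{1,\ldots,n\}$, and $X[1/h]$ for the open subset of $X$ where $h\ne0$. Unadorned tensor products are over $K$.

\section{$\GL$-varieties} \label{s:bg}

\subsection{Weights}

A polynomial representation $M$ is the direct sum of its weight spaces $M^w$ for the diagonal matrices, where $w=(w_1,w_2,\ldots)$ runs over finitely supported sequences of non-negative integers. If $M$ has finite length then each $M^w$ is finite dimensional, and $\sum_i w_i$ is bounded on the weights that occur. Let $M_n$ be the sum of the $M^w$ with $w$ supported in $[n]$. This is the space of $G(n)$-invariants, and it is $\GL_n$-stable. The following facts are immediate for tensor powers of $\bV$, and pass to direct sums and subquotients.
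\begin{enumerate}[label=(W\arabic*)]
\item A permutation $\sigma\in\GL$ induces an isomorphism $M^w\to M^{\sigma w}$ that depends only on the restriction of $\sigma$ to the support of $w$.
\item Fix $i$, and let $u(t)\in\GL$ send $e_i$ to $e_i+te_{i+1}$ and fix the other basis vectors. Let $\alpha$ be the sequence with $\alpha_i=-1$, $\alpha_{i+1}=1$, and all other entries~0. For $y\in M^w$ we have
\[
u(t)y=\sum_{k=0}^{w_i}t^ky^{(k)},\qquad y^{(0)}=y,\qquad y^{(k)}\in M^{w+k\alpha}.
\]
If $w_{i+1}=0$ then $y^{(w_i)}$ is the image of $y$ under the transposition $(i\ \ i+1)$.
\end{enumerate}

\subsection{Orbit closures}

We need one standard observation (compare \cite[\S 3.1]{BDES}).

\begin{lemma} \label{lem:irred}
In $\bA(P)$, every $\GL$-orbit has irreducible closure, and every reducible closed $\GL$-subset is a union of two proper closed $\GL$-subsets.
\end{lemma}

\begin{proof}
Let $\fq$ be a prime of $S=\Sym P$, and suppose neither $a\in S$ nor $b\in S$ vanishes on its orbit. For $n$ large, the maps $\GL_n(K)\to S/\fq$ given by $g\mapsto ga$ and $g\mapsto gb$ are non-zero polynomials in the entries of $g$. Since $S/\fq$ is a domain and $K$ is infinite, their product is non-zero at some $g$. Thus $ab$ does not vanish on the orbit, which proves the first statement. If a closed $\GL$-subset is the union of proper closed subsets $X_1$ and $X_2$, then each of its orbits lies in one of them. It is therefore the union of $\bigcap_g gX_1$ and $\bigcap_g gX_2$.
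\end{proof}

\subsection{Morphisms as projections} \label{ss:proj}

Let $\phi\colon X\to Y$ be a morphism of $\GL$-varieties, with $Y\subset\bA(P')$ and $X\subset\bA(P'')$. The graph of $\phi$ is a closed subscheme of $Y\times X$, and so is locally closed in $\bA(P'\oplus P'')$. Identifying $X$ with the graph turns $\phi$ into the restriction of a projection. From now on we therefore fix
\[
P=P'\oplus P'',\qquad S=\Sym P,\qquad S'=\Sym P',\qquad \pi\colon\bA(P)\to\bA(P').
\]
Either summand may be zero.

\section{The free variable theorem} \label{s:free}

\subsection{Ranking the variables} \label{ss:rank}

Consider the sum of the spaces $P^w$ for which the support of $w$ has the form $[k]$ with $k\ge0$. This sum is finite dimensional. Choose a basis $x_1,\ldots,x_r$ of it consisting of weight vectors, each lying in $P'$ or $P''$, and let $[k_s]$ be the support of the weight of $x_s$. For a tuple $I=(i_1<\cdots<i_{k_s})$ of positive integers, put $x_{s,I}=\sigma x_s$, where $\sigma$ is any permutation with $\sigma(j)=i_j$ for $j\in[k_s]$. By (W1), the $x_{s,I}$ are well-defined and form a basis of $P$. We call them the \defn{variables}. The ring $S_n$ is the polynomial ring on the finitely many variables in $P_n$.

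Order weights by declaring $v<w$ if $v_j<w_j$ at the largest index $j$ where they differ. This order is invariant under translation, and adding the sequence $\alpha$ of (W2) increases a weight. We define a total order $<$ on the variables, the \defn{ranking}, as follows:
\begin{itemize}
\item the variables in $P'$ precede those in $P''$;
\item variables in the same summand are compared by weight, with ties broken by $s$.
\end{itemize}
A variable in $P_n$ is preceded, within its own summand, only by variables in $P_n$. The ranking is therefore a well-order. We write $S_{<x}$ and $S_{\le x}$ for the subalgebras generated by the variables $<x$ and $\le x$.

We also use a partial order: $x_{s,I}\preceq x_{s,J}$ if $I\le J$ componentwise, while variables with different $s$ are incomparable. By Dickson's lemma, any set of variables has finitely many $\preceq$-minimal elements.

\begin{lemma} \label{lem:raise}
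Let $x\prec z$ be variables and let $f\in S_{\le x}$. Then $x<z$, and the span of the $\GL$-orbit of $f$ contains an element
\[
\frac{\partial f}{\partial x}\,z+b\qquad\text{with } b\in S_{<z}.
\]
If $f$ and $z$ belong to $S_n$ then we can take $b\in S_n$.
\end{lemma}

\begin{proof}
Write $x=x_{s,I}$ and $z=x_{s,J}$. First suppose that $J$ is obtained from $I$ by changing one entry $i$ to $i+1$. Let $w$ be the weight of $x$ and put $m=w_i\ge1$. Then $w_{i+1}=0$, and $z$ has weight $w+m\alpha$, so $x<z$.

We claim that $y^{(k)}\in S_{<z}$ for all variables $y\le x$ and all $k\le m$, with the single exception $x^{(m)}=z$. This is clear if $y\in P'$ and $x\in P''$. Otherwise $y$ is in the same summand as $x$ and has some weight $v\le w$. Then $y^{(k)}$ has weight $v+k\alpha\le w+m\alpha$, with equality only if $v=w$ and $k=m$. In that case $y=x_{s',I}$ with $s'\le s$, and $y^{(m)}=x_{s',J}$ by (W2). This proves the claim.

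Thus, modulo $t^{m+1}$, we obtain $u(t)f$ by substituting for each variable $y$ an element of $S_{<z}[t]$ with constant term $y$, and adding $t^mz$ in the case $y=x$. Since $2m\ge m+1$, Taylor's formula gives
\[
u(t)f\equiv b(t)+t^m\frac{\partial f}{\partial x}\,z \pmod{t^{m+1}}
\qquad\text{with } b(t)\in S_{<z}[t].
\]
As $K$ is infinite, the coefficient of $t^m$ is in the span of the $u(t)f$ with $t\in K$. It is the required element.

In general, we pass from $I$ to $J$ by such steps, always raising the last entry that is still too small. Each step yields a polynomial whose derivative with respect to the new variable is again $\partial f/\partial x$, so we can iterate. If $z\in S_n$ then all the matrices used belong to $\GL_n$, which gives the final statement.
\end{proof}

\subsection{Free and bound variables} \label{ss:free}

Let $X\subset\bA(P)$ be an irreducible closed $\GL$-subvariety, with ideal $\fp$ and coordinate ring $R=S/\fp$. We say that a variable $x$ is \defn{bound} if its image in $R$ is algebraic over the image of $S_{<x}$, and \defn{free} otherwise. The free variables are algebraically independent in $R$, since each is transcendental over the preceding ones.

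\begin{theorem} \label{thm:free}
There exists $h\in S\setminus\fp$ such that the following hold for all large $n$.
\begin{enumerate}
\item $R[1/h]$ is the polynomial ring over $R_n[1/h]$ on the set $\Lambda$ of free variables outside $P_n$.
\item $\fp[1/h]=\fa[1/h]$, where $\fa$ is the $\GL$-ideal generated by $\fp\cap S_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cM$ be the finite set of $\preceq$-minimal bound variables. For $x\in\cM$, take a non-zero polynomial of least degree satisfied by $x$ over the image of $S_{<x}$, and lift it to $f_x\in\fp\cap S_{\le x}$. Its derivative is non-zero and has smaller degree, so $h_x=\partial f_x/\partial x$ is not in $\fp$. Put $h=\prod_{x\in\cM}h_x$, and let $n$ be any integer such that $S_n$ contains all the $f_x$. In particular, $\cM\subset P_n$ and $h\in S_n$.

Every bound variable $z\notin\cM$ satisfies $x\prec z$ for some $x\in\cM$. Lemma~\ref{lem:raise} then gives
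\begin{equation} \label{eq:linear}
h_xz+b\in\fa,\qquad h_x,b\in S_{<z},\qquad\text{with $b\in S_n$ if $z\in P_n$.}
\end{equation}
Using either $f_z$ or \eqref{eq:linear}, we see that every bound variable $z\in P_n$ is algebraic, in $R$, over the earlier variables in $P_n$. Hence $R_n$ is algebraic over the subalgebra generated by the free variables in $P_n$. The remaining free variables are therefore algebraically independent over $R_n$.

Let $R_n[1/h][\Lambda]$ denote the abstract polynomial ring, and consider the natural maps
\[
R_n[1/h][\Lambda]\longrightarrow (S/\fa)[1/h]\longrightarrow R[1/h].
\]
We have just shown that the composition is injective. The image of the first map contains every variable, by \eqref{eq:linear} and induction along the ranking. Thus both maps are surjective, and so both are isomorphisms. This proves (a) and (b).
\end{proof}

\subsection{The relative version} \label{ss:rel}

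Let $R'\subset R$ be the image of $S'$, so that $X'=\Spec R'$ is the closure of $\pi(X)$.

\begin{corollary} \label{cor:rel}
Let $U\subset X$ be a non-empty open set. For all large $n$ there are non-zero elements $h\in R_n$ and $h'\in R'_n$, with $h'$ dividing $h$ in $R_n$, such that:
\begin{enumerate}
\item $X[1/h]\subset U$.
\item The map $\Spec R_n[1/h]\to\Spec R'_n[1/h']$ is surjective.
\item $R[1/h]=R_n[1/h][\Lambda]$ and $R'[1/h']=R'_n[1/h'][\Lambda']$ are polynomial rings on sets $\Lambda\supset\Lambda'$ of variables outside $P_n$.
\end{enumerate}
In particular, $\pi$ maps $X[1/h]$ onto $X'[1/h']$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:free} to $X$ and to $X'\subset\bA(P')$ to obtain $h$ and $h'$. The variables in $P'$ come first in the ranking, so such a variable is free for $X'$ if and only if it is free for $X$. This gives (c), which persists if $h$ and $h'$ are multiplied by non-zero elements of $R_n$ and $R'_n$. Multiply $h$ by $h'$ and by a non-zero function vanishing on $X\setminus U$, and then fix any large $n$. Now (a) holds, and the map in (b) is a dominant map of irreducible varieties. Its image contains the locus $c\ne0$ for some non-zero $c\in R'_n$. Multiplying both $h$ and $h'$ by $c$ gives (b).

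By (c), the map $X[1/h]\to X'[1/h']$ is the projection forgetting $\Lambda\setminus\Lambda'$, followed by a base change of the map in (b). It is therefore surjective.
\end{proof}

\section{Noetherianity and Chevalley's theorem} \label{s:chev}

\subsection{Noetherianity}

Part (b) of Theorem~\ref{thm:free} gives Draisma's theorem \cite{Dr} by a standard compactness argument.

\begin{theorem} \label{thm:noeth}
There is no infinite chain $X_1\supsetneq X_2\supsetneq\cdots$ of closed $\GL$-subsets of $\bA(P)$.
\end{theorem}

\begin{proof}
Suppose there is. Let $\fq_i$ be the ideal of the orbit closure of a point of $X_i\setminus X_{i+1}$. By Lemma~\ref{lem:irred} this $\GL$-ideal is prime, and it is itself a point of $X_i\setminus X_{i+1}$. Fix a non-principal ultrafilter on the indices, and let $\fp$ consist of those $a\in S$ for which $\{i : a\in\fq_i\}$ belongs to the ultrafilter. Then $\fp$ is a prime $\GL$-ideal containing the ideal of every $X_j$.

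Take $h$ and $n$ as in Theorem~\ref{thm:free}. The ideal $\fp\cap S_n$ of $S_n$ is finitely generated, so some $\fq_i$ contains it and does not contain $h$. Then $\fq_i\supset\fa$, and so $\fq_i\supset\fp$ by Theorem~\ref{thm:free}(b). Hence $\fq_i\in X_{i+1}$, a contradiction.
\end{proof}

Taking closures, we obtain the same statement in any $\GL$-variety. Together with Lemma~\ref{lem:irred}, the theorem also shows that a $\GL$-variety has finitely many irreducible components, all of them $\GL$-stable.

\subsection{Chevalley's theorem}

We can now prove the main result.

\begin{theorem} \label{thm:chev}
The image of a $\GL$-constructible set under a morphism of $\GL$-varieties is $\GL$-constructible.
\end{theorem}

\begin{proof}
By \S\ref{ss:proj}, it is enough to show that $\pi(C)$ is $\GL$-constructible when $C$ is a non-empty locally closed $\GL$-subset of $\bA(P)$. We use noetherian induction on the closure $X$ of $C$. If $X$ is reducible then it is a union of proper closed $\GL$-subsets $X_1$ and $X_2$, and the inductive hypothesis applies to $C\cap X_1$ and $C\cap X_2$.

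Suppose $X$ is irreducible. Since $C$ is open in $X$, Corollary~\ref{cor:rel} shows that $\pi(C)$ contains a non-empty open subset of $X'$. It then contains the union $V$ of the $\GL$-translates of that subset, and so
\[
\pi(C)=V\cup\pi\big(C\setminus\pi^{-1}(V)\big).
\]
Both $V$ and $C\setminus\pi^{-1}(V)$ are locally closed and $\GL$-stable. The closure of the latter misses the non-empty open subset $X\cap\pi^{-1}(V)$ of $X$, so the inductive hypothesis applies to it.
\end{proof}

\section{The shift theorem and consequences} \label{s:shift}

\subsection{The shift theorem for morphisms}

The span of $\Lambda$ need not be $G(n)$-stable. We now exchange it for a subrepresentation. This uses three standard facts in characteristic~0: polynomial representations are semi-simple; the simple ones remain simple after extending scalars; and $P$ restricts to a finite length polynomial representation of $G(n)$. Call a representation \defn{pure} if it has no non-zero invariants. We keep the notation of \S\ref{ss:free} and \S\ref{ss:rel}. For the following statement, compare \cite[Theorem~6.3]{BDS}.

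\begin{theorem} \label{thm:shift}
In Corollary~\ref{cor:rel}, we can choose $h$ and $h'$ so that the natural maps
\[
R'_n[1/h']\otimes\Sym(W')\to R'[1/h'],\qquad
R_n[1/h]\otimes\Sym(W'\oplus W'')\to R[1/h]
\]
are isomorphisms for some pure $G(n)$-subrepresentations $W'\subset P'$ and $W''\subset P''$.
\end{theorem}

\begin{proof}
Give a vector of weight $w$ the degree $\sum_{i>n}w_i$. The group $G(n)$ preserves this grading, and the degree~0 part of $R$ is $R_n$. A subscript $+$ will denote the positive degree part. Put
\[
F=\Frac(R_n),\qquad A=F\otimes_{R_n}R=F[\Lambda],\qquad Q=A_+/A_+^2,
\]
and define $F'$, $A'$, and $Q'$ from $R'$ in the same way. The spaces $Q$ and $Q'$ have bases $\Lambda$ and $\Lambda'$, so $F\otimes_{F'}Q'$ is a subspace of $Q$. Since $P_+$ generates $A$ over $F$, and $P'_+$ generates $A'$ over $F'$, we have $G(n)$-equivariant surjections
\[
F'\otimes P'_+\to Q',\qquad F\otimes P''_+\to Q/(F\otimes_{F'}Q').
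\]
Decompose $P'_+$ and $P''_+$ into simple summands. These stay simple over $F'$ and $F$, so there are sums $W'$ and $W''$ of some of them such that the two surjections restrict to isomorphisms on $F'\otimes W'$ and $F\otimes W''$. Putting $W=W'\oplus W''$, we get $F\otimes W\cong Q$.

Thus $F\otimes\Sym(W)\to A$ is a graded map between polynomial rings on generators of positive degree, and is bijective on indecomposables. It then induces a bijection onto each $A_+^k/A_+^{k+1}=\Sym^k_F(Q)$. As the filtration by powers is finite in each degree, the map is an isomorphism. Likewise $F'\otimes\Sym(W')\cong A'$.

It follows that the two maps in the statement are injective. Now $P$ is spanned by finitely many $G(n)$-orbits, and $G(n)$ fixes $R_n$. So one denominator in $R_n$ suffices to express every element of $P$ as a polynomial in $W$. Multiplying $h$ by it makes the second map surjective. We treat $h'$ and the first map in the same way. Finally, we multiply $h$ by $h'$, and restore Corollary~\ref{cor:rel}(b) by multiplying both by some $c\in R'_n$ as before.
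\end{proof}

\subsection{Consequences} \label{ss:conseq}

Let $\tau$ act on a weight space $M^w$ of a polynomial representation as any permutation that agrees with $i\mapsto i+n$ on the support of $w$. By (W1), this defines an injection $\tau\colon M\to M$. It intertwines the actions of $\GL$ and $G(n)$, and on $R$ it is a ring homomorphism.

\begin{corollary} \label{cor:shift}
Let $X$ be a non-empty affine $\GL$-variety.
\begin{enumerate}
\item For some $n$ there are a non-zero $G(n)$-invariant function $h$ on $X$, an irreducible affine variety $B$, and a pure representation $W$ with $X[1/h]\cong B\times\bA(W)$ as $G(n)$-varieties.
\item \textup{(Unirationality.)} If $X$ is irreducible then, identifying $G(n)$ with $\GL$, there is a dominant morphism of $\GL$-varieties $B\times\bA(W)\to X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a component $X_1$ of $X$, and a non-zero function $a$ on $X$ that vanishes on the other components. Apply Theorem~\ref{thm:shift} to $X_1$ and $U=X[1/a]$, with $n$ so large that $a$ is $G(n)$-invariant. Lift the resulting function to $h_1\in S_n$. Then $X[1/(ah_1)]=X_1[1/h_1]$, which proves (a). The morphism in (b) corresponds to the injection $R\xrightarrow{\tau}R\subset R[1/h]$.
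\end{proof}

\begin{remark}
We also obtain control of $W$. Suppose the closed $\GL$-subvariety $X\subset\bA(P)$ is not of the form $Y_0\times\bA(P'')$. Then some component $X_1=\Spec R$ is not of this form either; use it in the proof above. We claim that $\tau P''\not\subset W''$. Otherwise, a basis of $\tau P''$ would be algebraically independent over $R'$, hence over $\tau R'$. A basis of $P''$ would then be algebraically independent over $R'$, giving $X_1=\Spec R'\times\bA(P'')$, a contradiction.

If $P''$ is homogeneous of degree $d>0$, then $\tau P''$ is its degree~$d$ part as a representation of $G(n)$, and the rest, say $N$, has smaller degree. There are two useful cases.
\begin{enumerate}
\item Let $P''$ be the top degree part of $P$. Then $W$ has degree $\le d$, and has fewer simple summands of degree $d$ than $P$ does. This is \cite[Theorem~5.1(b)]{BDES}.
\item Let $P''$ be simple, and suppose $X\subset Y\times\bA(P'')$ with $Y$ a closed $\GL$-subvariety of $\bA(P')$. Then $N$ contains $W''$ and $P''_n$, so $R[1/h]$ is generated by $R'$, $N$, and $1/h$. Thus $X[1/h]\to(Y\times\bA(N))[1/h]$ is a closed immersion. This is the embedding theorem \cite[Theorem~4.2]{BDES}.
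\end{enumerate}
\end{remark}

\section{The decomposition theorem} \label{s:decomp}

\subsection{Elementary morphisms}

We recall the terminology of \cite[\S 7]{BDES}. A morphism of $G(n)$-varieties is \defn{$G(n)$-elementary} if it is isomorphic to a map
\[
B\times\bA(W'\oplus W'')\to B'\times\bA(W')
\]
that is the product of a surjection $B\to B'$ of irreducible affine varieties and the projection, with $W'$ and $W''$ pure. Thus Theorem~\ref{thm:shift} says that $X[1/h]\to X'[1/h']$ is $G(n)$-elementary.

A morphism $\phi\colon X\to Y$ of $\GL$-varieties is \defn{locally elementary} if it is surjective and each point of $X$ has, for some $n$, a $G(n)$-stable open neighborhood $U$ such that $\phi(U)$ is open and $U\to\phi(U)$ is $G(n)$-elementary. A $\GL$-variety is \defn{locally elementary} if its identity map is. The source and target of a locally elementary morphism have this property.

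\begin{lemma} \label{lem:elem}
Let $\phi\colon X\to Y$ be a morphism of $\GL$-varieties.
\begin{enumerate}
\item If $\phi$ restricts to a $G(n)$-elementary map $U\to V$ between open subsets, then $\GL\cdot U\to\GL\cdot V$ is locally elementary.
\item If $\phi$ is locally elementary, then so is $\phi^{-1}(V)\to V$ for any open $\GL$-subset $V\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $G(n)$-elementary map is $G(m)$-elementary for all $m\ge n$: absorb the $G(m)$-invariants of $W'\oplus W''$ into $B$, and those of $W'$ into $B'$. Since $g\in\GL_m$ commutes with $G(m)$, the map $gU\to gV$ is also $G(m)$-elementary. This proves (a).

For (b), let $x\in\phi^{-1}(V)$, and let $U_0\to V_0$ be an elementary map between neighborhoods of $x$ and $\phi(x)$. Choose a function $c$ on the affine scheme $V_0$ with $\phi(x)\in V_0[1/c]\subset V$. Take $m$ so large that $c$ is $G(m)$-invariant and $U_0\to V_0$ is $G(m)$-elementary. Then $c$ is a function on the corresponding $B'$, so $U_0[1/c]\to V_0[1/c]$ is again $G(m)$-elementary.
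\end{proof}

\subsection{The decomposition theorem}

We first partition the source, and then refine over the target.

\begin{theorem} \label{thm:decomp}
For any morphism $\phi\colon X\to Y$ of $\GL$-varieties, there are finite partitions of $X$ and $Y$ into locally closed, locally elementary $\GL$-subvarieties such that $\phi$ maps each piece of $X$ onto a piece of $Y$ by a locally elementary morphism.
\end{theorem}

\begin{proof}
\textit{Step 1: $X$ is a finite disjoint union of locally closed $\GL$-subsets $X_i$ such that $\phi(X_i)$ is locally closed and $X_i\to\phi(X_i)$ is locally elementary.} We may assume that $X$ is non-empty and that $\phi$ is a restriction of $\pi$. Removing all components of $X$ but one leaves an irreducible open $\GL$-subset $U$. Theorem~\ref{thm:shift}, applied to $U$ inside its closure in $\bA(P)$, and Lemma~\ref{lem:elem}(a) give a non-empty open $\GL$-subset $X_1\subset U$ with the stated property. Now apply noetherian induction to $X\setminus X_1$.

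\textit{Step 2.} We prove the theorem by noetherian induction on $Y$, which we may assume non-empty. Step~1 for the identity map partitions $Y$ into locally elementary pieces $Y_j$. There is a non-empty open $\GL$-subset $V\subset Y$ such that each of the finitely many sets $Y_j$ and $\phi(X_i)$ either contains $V$ or misses it. Indeed, start with $V=Y$ and take each of these sets $L$ in turn. If $L\cap V$ is dense in $V$ then it is open, and we replace $V$ by it. Otherwise we remove its closure from $V$.

By Lemma~\ref{lem:elem}(b), $V$ is locally elementary, and so is the map $X_i\cap\phi^{-1}(V)\to V$ whenever its source is non-empty. This decomposes $\phi$ over $V$, and the inductive hypothesis decomposes it over $Y\setminus V$.
\end{proof}

\section{A variant in arbitrary characteristic} \label{s:charp}

Now let $K$ be any infinite field. The material of \S\ref{s:bg} and \S\ref{ss:rank} is unaffected. We use leading coefficients in place of derivatives.

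\begin{lemma} \label{lem:raise2}
Let $x\prec z$, and let $f\in S_{\le x}$ have degree $q\ge1$ in $x$, with leading coefficient $a$. Then the span of the $\GL$-orbit of $f$ contains an element of $S_{\le z}$ of degree $q$ in $z$ with leading coefficient $a$.
\end{lemma}

\begin{proof}
It suffices to treat one step, in the notation of the proof of Lemma~\ref{lem:raise}. The claim there also holds for $k>m$. Indeed, suppose $y\le x$ is in the same summand as $x$, and its weight $v$ has $v_i>m$. As $v\le w$ and $w_{i+1}=0$, the last index where $v$ and $w$ differ exceeds $i+1$, so $v+k\alpha<w$ for all $k$. Thus $u(t)f$ is a polynomial in $t^mz$ over $S_{<z}[t]$, of degree $q$ and with leading coefficient $u(t)a$. Take the coefficient of $t^{mq}$.
\end{proof}

\begin{theorem}
Theorems~\ref{thm:noeth} and~\ref{thm:chev} hold over $K$.
\end{theorem}

\begin{proof}
Use the notation of \S\ref{ss:free} and \S\ref{ss:rel}. The proofs in \S\ref{s:chev} need only two facts: Theorem~\ref{thm:free}(b) with $P'=0$, and that $\pi(U)$ contains a non-empty open subset of $X'$ whenever $U\subset X$ is non-empty and open.

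For a bound variable $x$, let $q_x$ be its degree over the image of $S_{<x}$. Choose $f_x\in\fp\cap S_{\le x}$ of degree $q_x$ in $x$, with leading coefficient $a_x\notin\fp$. Apply Dickson's lemma to the tuples $(I,q_x)$, where $x=x_{s,I}$. We get a finite set $\cM$ of bound variables such that each bound $z$ satisfies $x\preceq z$ and $q_x\le q_z$ for some $x\in\cM$. Choose $h\notin\fp$ divisible by $\prod_{x\in\cM}a_x$ with $X[1/h]\subset U$. Choose $n$ so that $S_n$ contains $h$ and the $f_x$ with $x\in\cM$. By Lemma~\ref{lem:raise2}, the ideal $\fa$ contains an equation for $z$ of degree $q_x$ with leading coefficient $a_x$. Necessarily $q_x=q_z$.

The subring $D\subset R$ generated by $R'$ and $R_n$ is generated by an initial segment of the variables. Adjoin the remaining variables to $D[1/h]$ in order. Each is either transcendental over the ring constructed so far, or has its monic minimal polynomial defined over that ring and given by an element of $\fa[1/h]$. Hence $R[1/h]$ is a free $D[1/h]$-module. If $P'=0$ then $D=R_n$, and division by these monic polynomials shows, by induction along the ranking, that $\fp\cap S_{\le z}\subset\fa[1/h]$ for all $z$. This is the first fact.

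By freeness, $X[1/h]\to\Spec D[1/h]$ is surjective. The domain $D[1/h]$ is finitely generated over its subring $R'$, so the image of its spectrum in $X'$ contains a non-empty open set \cite[Proposition~5.23]{AM}. This is the second fact.
\end{proof}

\end{document}
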